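\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{corA}[theoremA]{Corollary}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bK}{\mathbb K}
\newcommand{\bO}{\mathbb O}
\newcommand{\bE}{\mathbb E}
\newcommand{\bI}{\mathbf I}
\newcommand{\bd}{\mathbf d}
\newcommand{\fI}{\mathfrak I}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\msl}{\mathfrak{sl}}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\veps}{\varepsilon}
\newcommand{\barla}{{\bar\lambda}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\tR}{\widetilde R}

\begin{document}

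\title[The range of the algebraic coherence conjecture]
{The type A algebraic coherence conjecture holds exactly for $n\le 4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feigin's algebraic version of the Pappas--Rapoport coherence conjecture attaches a module over
the Iwahori algebra to $n$ dominant weights of $\msl_n$ and predicts that extremal vectors generate
this module. This was known when all the weights are multiples of one fundamental weight.
We prove it, for all $n$ and $k$, when the weights are combinations of $\om_1$, $\om_k$ and $\om_{n-1}$.
We also construct counterexamples from any four fundamental weights, and from any pair
$\om_j,\om_k$ with $j,\,k-j,\,n-k\ge 3$. As a result, the conjecture is true for $\msl_n$
if and only if $n\le 4$.
\end{abstract}

\maketitle

\section{Introduction}
The purpose of this paper is to determine the ranks in which the algebraic coherence conjecture
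of Feigin \cite{F25a} is true. We extend the main theorem of \cite{F25a} from one fundamental
weight to three, which settles the conjecture for $n\le 4$, and we disprove the conjecture for every $n\ge5$.
We begin with the setting.

Let $\barla=(\la^{(0)},\dots,\la^{(n-1)})$ be dominant integral weights of $\msl_n$, one for each vertex
of the cyclic quiver, and let $\la$ be their sum. The module $V_\la$ is the Cartan component of
$\bigotimes_b V_{\la^{(b)}}$. Act on the $b$-th factor by the diagonal matrix whose first $b$ entries are
$\veps$ and whose other entries are $1$, and let $\veps$ tend to zero. The Cartan component tends to a subspace
$V_\barla$, which is a module over a finite-dimensional quotient $\fI_1$ of the Iwahori algebra.
For each permutation $\sigma$ this module contains the product $v_{\sigma\barla}$ of the extremal vectors of
weights $\sigma\la^{(b)}$. We call $\barla$ \emph{coherent} if these vectors generate $V_\barla$.

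The conjecture of \cite{F25a} says that every $\barla$ is coherent. It is proved there when all $\la^{(b)}$ are multiples of
a single $\om_k$. The proof rests on Zhu's theorem \cite{Zhu14}, which established the geometric coherence conjecture
of Pappas and Rapoport \cite{PR08} (see also \cite{Go01,HY24}). Beyond this case the evidence consists
of examples and computer experiments. Our first result is as follows.

\begin{theoremA}\label{thm:A}
Let $1\le k<n$. If every $\la^{(b)}$ is a non-negative integral combination of $\om_1$, $\om_k$ and $\om_{n-1}$,
then $\barla$ is coherent.
\end{theoremA}

The proof does not use Zhu's theorem. For these weights, the description of $V_\barla$ as a sum of affine
Kostant--Kumar modules, given conditionally in \cite[Section 6]{F25a}, becomes unconditional.

We say that $\barla$ is \emph{supported on} $S\subset\{1,\dots,n-1\}$ if only the weights $\om_k$ with $k\in S$
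occur in the $\la^{(b)}$.

\begin{theoremA}\label{thm:B}
For $n=5$ the collection
\begin{equation}\label{eq:example}
\barla=(\om_3,\ \om_1+\om_4,\ \om_2,\ \om_1+\om_3,\ \om_2+\om_4)
\end{equation}
is not coherent, and neither is any positive multiple of it. For arbitrary $n$, there is a non-coherent collection
supported on $S$ in each of the following cases:
\begin{enumerate}
\item $S$ has at least four elements;
\item $S$ contains $j<k$ with $j\ge3$, $k-j\ge 3$ and $n-k\ge3$.
\end{enumerate}
\end{theoremA}

\begin{corA}
All collections of $\msl_n$ weights are coherent if and only if $n\le4$.
\end{corA}

Both theorems come from one criterion. Coherence means that a certain lattice of polynomials in the Pl\"ucker coordinates is
cut out by valuation inequalities at the $\bC((\veps))$-points of the flag variety. To prove Theorem \ref{thm:A} we
establish this over every positroid variety, by induction on the degree. To prove Theorem \ref{thm:B} we find flags over
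$\bC((\sqrt\veps))$ that impose additional inequalities.

We add two remarks. First, the geometric family behind $V_\barla$ is a Mustafin degeneration of the flag variety
\cite{CHSW11,Ha12}. H\"abich \cite{Ha12} noted that such degenerations are generically reduced when the diagonal is multiplicity-free
in the sense of \cite{Br03}, for instance for flags in $\bC^3$. Our induction follows Hodge's method \cite{Ho43} and relies on the
theory of positroid varieties \cite{Po06,KLS13,Lam16}. The link between these varieties and affine flags is due to
Knutson--Lam--Speyer \cite{KLS13}, Snider \cite{Sn10} and He--Lam \cite{HL15}. Their degenerations are studied in \cite{F25b}, which is
the closest work to the case $a=c=0$ of Theorem \ref{thm:positroid} below.
Second, we do not classify all supports. We leave open the sets $S$ with two or three elements
that are covered by neither theorem, such as $S=\{2,3\}$ for $n=5$.

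Here is the plan of the paper. Section \ref{sec:prelim} fixes the notation and lists the facts on positroid varieties that we quote.
Section \ref{sec:lattices} contains the criterion. In Section \ref{sec:base} we treat the weights $\om_1$ and $\om_{n-1}$ over
a positroid variety, and in Section \ref{sec:three} we add $\om_k$ and prove Theorem \ref{thm:A}.
The counterexamples are in Section \ref{sec:examples}.

\section{Preliminaries}\label{sec:prelim}
We write $[c]=\{1,\dots,c\}$ and $h_c(I)=|I\cap[c]|$. The symbol $\chi(\cdot)$ is $1$ if its argument is true and $0$ otherwise.
The standard basis of $\bC^n$ is $e_1,\dots,e_n$, and $W=S_n$ is identified with the group of permutation matrices.

\subsection{Representations}
Let $\bO=\bC[[\veps]]$ and $\bK=\bC((\veps))$. Let $\bI\subset GL_n(\bO)$ consist of the matrices that are upper triangular
modulo $\veps$. For $0\le b\le n$ put $t_b=\mathrm{diag}(\veps^{\chi(i\le b)})_{i=1}^n$. Then $t_b\bI t_b^{-1}\subset GL_n(\bO)$,
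and we get a homomorphism
\[
\bI\to GL_n(\bC)^n,\qquad u\mapsto \bar u=(t_but_b^{-1}\bmod\veps)_{b=0}^{n-1}.
\]
Its image is a connected group. Its Lie algebra is the algebra $\fI_1$ of \cite[Section 6]{F25a}, spanned by the collections
$(E_{i,i})_b$ and, for $i<j$,
\[
\bigl(\chi(b<i\text{ or }b\ge j)E_{i,j}\bigr)_b,\qquad \bigl(\chi(i\le b<j)E_{j,i}\bigr)_b .
\]
Write $\la^{(b)}=\sum_k m_{b,k}\om_k$. We realize $\bigotimes_bV_{\la^{(b)}}$ inside
$\mathbb V=\bigotimes_{b,k}(\Lambda^k\bC^n)^{\otimes m_{b,k}}$, which fixes the action of $GL_n$ on each factor. Put
\[
V_\barla=\lim_{\veps\to0}(t_0\otimes\dots\otimes t_{n-1})V_\la,\qquad
V'_\barla=\sum_{\sigma\in W}\mathrm U(\fI_1)v_{\sigma\barla}\subset V_\barla .
\]
Since $\dim V_\barla=\dim V_\la$, coherence is the equality $\dim V'_\barla=\dim V_\la$.

For $I\subset[n]$ let $p_I(g)$ be the minor of $g\in GL_n$ in the rows $I$ and the first $|I|$ columns.
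For $\mu=\sum m_k\om_k$ let $A_\mu\simeq V_\mu^*$ be the span of the products having $m_k$ factors $p_I$ with $|I|=k$, for each $k$.

\subsection{Positroid varieties}
For $0\le b<n$ let $<_b$ be the order $b+1<\dots<n<1<\dots<b$. For $F\in\Gr(k,n)$ let $I_b(F)$ be the first set $I$, in
the lexicographic order defined by $<_b$, such that $p_I(F)\ne0$. Knowing $I_b(F)$ is the same as knowing the ranks of the projections of $F$ to the
initial segments of $<_b$. The sets $\Omega_{b,I}=\{F: I_b(F)=I\}$ are Schubert cells. The non-empty intersections
$\bigcap_b\Omega_{b,I_b}$ are the \emph{positroid strata}; they are thus defined by the ranks on all cyclic intervals.
Their closures are the \emph{positroid varieties}. An index $l$ is a \emph{loop} of a positroid variety $\Pi$ if the $l$-th coordinate
vanishes on every $F\in\Pi$, and a \emph{coloop} if $e_l\in F$ for every $F\in\Pi$. We use three known facts.

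\smallskip\noindent
(P1) Positroid varieties are irreducible and are unions of positroid strata \cite[Section 5]{KLS13}.

\smallskip\noindent
(P2) If $\Pi\cap\Omega_{b,I}$ is dense in $\Pi$, then the zero scheme of $p_I$ on $\Pi$ is reduced.
Indeed, on $\overline{\Omega}_{b,I}$ the coordinate $p_I$ cuts out the reduced union of the smaller Schubert varieties \cite{Ho43}.
Scheme-theoretic intersections of unions of positroid varieties are reduced, because one Frobenius splitting is compatible with all of them
(\cite[Theorem 5.14]{KLS13}, \cite[Sections 1.2 and 1.6]{BK05}).

\smallskip\noindent
(P3) Deleting a loop or a coloop identifies $\Pi$ with a positroid variety in $\Gr(k,n-1)$ or $\Gr(k-1,n-1)$. If $n\ge1$ and $\Pi$ has neither,
there are $i\in\bZ/n\bZ$ and a positroid variety $\Pi'$ of dimension $\dim\Pi-1$ such that
$\bigcup_{t\in\bC}(1+tE_{i+1,i})\Pi'$ is a dense subset of $\Pi$. This is the bridge decomposition of the totally nonnegative cells
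\cite[Section 7]{Lam16}, combined with the Zariski density of these cells in the positroid varieties \cite{KLS13}.

\section{Lattices}\label{sec:lattices}
Let $\bK'=\bC((\pi))$ with $\pi^2=\veps$, and let $\nu$ be the valuation with $\nu(\veps)=1$. Put $P_{b,I}=\veps^{h_b(I)}p_I$, so that
$P_{b,I}(g)=p_I(t_bg)$. A \emph{$\barla$-monomial} is a product having $m_{b,k}$ factors $P_{b,I}$ with $|I|=k$, for all $b$ and $k$.
Let $R_\barla\subset A_\la[\veps^{\pm1}]$ be the $\bC[\veps]$-span of the $\barla$-monomials. For $g\in GL_n(\bK')$ define
\[
\phi_{b,k}(g)=\min_{|I|=k}\nu(P_{b,I}(g)),\qquad \Phi(g)=\sum_{b,k}m_{b,k}\phi_{b,k}(g).
\]
Every $f\in R_\barla$ satisfies
\begin{equation}\label{eq:ineq}
\nu(f(g))\ge\Phi(g)
\end{equation}
for all $g\in GL_n(\bK')$. Let $\tR_\barla\supset R_\barla$ be the set of $f\in A_\la[\veps^{\pm1}]$ that satisfy \eqref{eq:ineq}
for all $g$ in the smaller group $GL_n(\bK)$.

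The functions $\phi_{b,k}$ are left $\bI$-invariant, and $\phi_{b,k}(\sigma)=h_b(\sigma[k])$ for $\sigma\in W$.
Put $\nu_\sigma(f)=\min_{u\in\bI}\nu(f(u\sigma))$. Then
\begin{equation}\label{eq:cut}
\nu_\sigma(p_I)\ge h_c(\sigma[k])-h_c(I)\qquad(|I|=k,\ 0\le c\le n).
\end{equation}
We refer to \eqref{eq:cut} as the bound given by the \emph{cut} $c$. Let $B\subset GL_n$ be the upper triangular subgroup.
Right multiplication by $B(\bK)$ changes both sides of \eqref{eq:ineq} by the same amount, and
$GL_n(\bK)=\bigsqcup_\sigma\bI\sigma B(\bK)$. Therefore
\begin{equation}\label{eq:tR}
\tR_\barla=\{f:\ \nu_\sigma(f)\ge\Phi(\sigma)\text{ for all }\sigma\in W\}.
\end{equation}

\begin{prop}\label{prop:crit}
A collection $\barla$ is coherent if and only if $R_\barla=\tR_\barla$.
\end{prop}
\begin{proof}
We drop the subscript $\barla$ from $R$ and $\tR$. The $\bC[\veps]$-module $R$ is free and $R[\veps^{-1}]=A_\la[\veps^{\pm1}]$, so
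$\dim R/\veps R=\dim V_\la$.

Let $v_b\in V_{\la^{(b)}}$ be highest weight vectors. For $\ell\in\mathbb V^*$ put $f_\ell(g)=\ell(\bigotimes_bt_bgv_b)$.
The functions $f_\ell$ are exactly the $\bC$-linear combinations of $\barla$-monomials. For $u\in\bI$ we have
\[
\bigotimes_bt_bu\sigma v_b=\veps^{\Phi(\sigma)}\bigl(\bar u\,v_{\sigma\barla}+O(\veps)\bigr),
\]
and the vectors $\bar u\,v_{\sigma\barla}$ span $V'_\barla$. By \eqref{eq:tR}, $\ell$ vanishes on $V'_\barla$ if and only if
$f_\ell\in\veps\tR$. The $f_\ell$ span $R$ modulo $\veps R$, so $\dim V'_\barla=\dim R/(R\cap\veps\tR)$.
Thus coherence is equivalent to $R\cap\veps\tR=\veps R$. This says that $\veps$ acts injectively on $\tR/R$.
Every element of $\tR/R$ is killed by a power of $\veps$, so the condition means $\tR=R$.
\end{proof}

\section{Lines and hyperplanes}\label{sec:base}
For a positroid variety $\Pi\subset\Gr(k,n)$ consider the vector bundle
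\[
\cE_\Pi=\{(x,F,q)\in\bC^n\times\Pi\times(\bC^n)^*:\ x\in F,\ q|_F=0\}.
\]
Let $\widehat\cE_\Pi$ be the space of triples $(x,\xi,q)$, where $\xi$ is a non-zero Pl\"ucker vector of $F$.
Let $H_{a,m,c}(\Pi)$ be the space of regular functions on $\widehat\cE_\Pi$ of degrees $a,m,c$ in $x,\xi,q$. These are the sections of a vector bundle on $\Pi$.

Assume $1\le k<n$. Let $\bd=(a_b,m_b,c_b)_{b=0}^{n-1}$ be non-negative integers with sums $a,m,c$. To the vertex $b$ we attach three families of functions:
\begin{equation}\label{eq:families}
\veps^{\chi(l\le b)}x_l,\qquad P_{b,I}\ \ (|I|=k),\qquad \veps^{\chi(l>b)}q_l .
\end{equation}
Let $R_\bd(\Pi)\subset H_{a,m,c}(\Pi)[\veps^{\pm1}]$ be the $\bC[\veps]$-span of the products having, for each $b$, respectively $a_b$, $m_b$
and $c_b$ factors from these families. Let $y$ be a $\bK$-point of $\widehat\cE_\Pi$ with $x,q\ne0$, and let $\Phi_\bd(y)$ be the least valuation of such a product at $y$.
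This number does not change when an element of $\bI$ is applied to $y$. Let $\tR_\bd(\Pi)$ be the set of $f\in H_{a,m,c}(\Pi)[\veps^{\pm1}]$ with
$\nu(f(y))\ge\Phi_\bd(y)$ for all such $y$.

\begin{thm}\label{thm:positroid}
One has $R_\bd(\Pi)=\tR_\bd(\Pi)$ for all $\Pi$ and $\bd$.
\end{thm}

In this section we prove the case $m=0$.

\subsection{Non-crossing partitions}
A partition $\cB$ of $[n]$ is \emph{non-crossing} if there are no $i<j<i'<j'$ with $i,i'$ in one block and $j,j'$ in another.
Suppose that each one-element block is marked as a loop or as a coloop. Let $Q_\cB$ be the variety of pairs $(x,q)$ such that $x_l=0$ for the loops,
$q_l=0$ for the coloops, and $\sum_{l\in B}x_lq_l=0$ for the other blocks $B$. It is a product of affine lines and of quadric cones of rank at least four,
so it is irreducible and normal.

\begin{lem}\label{lem:image}
For any positroid variety $\Pi$, the image of $\cE_\Pi$ under $(x,F,q)\mapsto(x,q)$ is $Q_\cB$ for a marked non-crossing partition $\cB$.
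The map $\cE_\Pi\to Q_\cB$ has a section over a dense open subset, and $\bC[\cE_\Pi]=\bC[Q_\cB]$.
\end{lem}
\begin{proof}
The map is proper, so its image $Q$ is closed. We prove the first two claims by induction on $n+\dim\Pi$, allowing $0\le k\le n$.
A loop or a coloop splits off an affine line from both $\cE_\Pi$ and $Q$. If there are none, take $i$ and $\Pi'$ from (P3), and let $\cB'$ be the partition of $\Pi'$.
Then $Q$ is the closure of $\bigcup_t\gamma(t)Q_{\cB'}$, where $\gamma(t)=1+tE_{i+1,i}$ acts by
\[
x_{i+1}\mapsto x_{i+1}+tx_i,\qquad q_i\mapsto q_i-tq_{i+1}.
\]
The coordinates $x_i$ and $q_{i+1}$ are unchanged, and $\Pi$ has no loops or coloops. Hence neither coordinate vanishes identically on $Q_{\cB'}$.

If $i$ and $i+1$ lie in one block of $\cB'$, then $\gamma(t)$ preserves $Q_{\cB'}$. So $Q=Q_{\cB'}$, and the section for $\Pi'$ serves for $\Pi$.
Otherwise let $\cB$ be obtained by merging the blocks $B_1\ni i$ and $B_2\ni i+1$. It is non-crossing because $i$ and $i+1$ are cyclic neighbours.
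The action defines a map $\bC\times Q_{\cB'}\to Q_\cB$. Over the open set $x_iq_{i+1}\ne0$ this map is an isomorphism, with inverse
\[
(x,q)\mapsto\bigl(t,\gamma(-t)(x,q)\bigr),\qquad t=-\frac1{x_iq_{i+1}}\sum_{l\in B_1}x_lq_l .
\]
Hence $Q=Q_\cB$. Applying $\gamma(t)$ to the section for $\Pi'$ gives a section for $\Pi$.

Finally, $\bC[\cE_\Pi]$ is a domain, finite over $\bC[Q]$ by properness. The section gives a $\bC[Q]$-algebra map $\bC[\cE_\Pi]\to\bC(Q)$.
Its kernel is a prime ideal lying over zero, so it is zero. Normality of $Q$ gives $\bC[\cE_\Pi]=\bC[Q]$.
\end{proof}

\subsection{Filtrations}
For a non-crossing partition $\cB$ let $C_\cB$ be the quotient of $\bC[w_1,\dots,w_n]$ by the sums $\sum_{l\in B}w_l$, taken over all blocks $B\in\cB$.
For a monomial $w^\gamma$ write $\gamma_{\le i}=\gamma_1+\dots+\gamma_i$.

\begin{lem}\label{lem:distr}
Let $\theta_i,\theta'_i$, $0\le i<n$, be integers. Call $w^\gamma$ \emph{$(i,j)$-admissible} if
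$\gamma_{\le j}-\gamma_{\le i}\ge\theta_i+\theta'_j$. Suppose that, for each pair $0\le i,j<n$, an element $\psi\in C_\cB$ is a linear combination of
$(i,j)$-admissible monomials. Then $\psi$ is a linear combination of monomials that are admissible for all pairs at once.
\end{lem}
\begin{proof}
We use induction on the number of blocks.

\emph{One block.} Put $s=w_1+\dots+w_n$. Lift $\psi$ to a polynomial and write $\psi=\psi_{ij}+s\kappa_{ij}$, where all monomials of $\psi_{ij}$ are $(i,j)$-admissible.
For the grading $\gamma_{\le j}-\gamma_{\le i}$ the least degree of a variable is $-\chi(i>j)$. It is attained both at $w_i$ (with $w_0=w_n$) and at $w_{j+1}$.
For a monomial $M=w^\gamma$ put
\[
D_{ij}(M)=\gamma_{\le j}-\gamma_{\le i}-\chi(i>j)-\theta_i-\theta'_j,\qquad \Gamma_M=\{(i,j):D_{ij}(M)<0\}.
\]

Let $(i,j)$ and $(i',j')$ be pairs with $i=i'$ or $j=j'$. Then one variable $w_l$ has least degree for both gradings.
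We claim that $\kappa=\kappa_{ij}-\kappa_{i'j'}$ contains no monomial $M$ such that both pairs lie in $\Gamma_M$.
Otherwise, take such an $M$ with the highest power of $w_l$. The monomial $Mw_l$ is admissible for neither pair, so it does not occur in
$s\kappa=\psi_{i'j'}-\psi_{ij}$. Hence $Mw_l=M'w_{l'}$ for a monomial $M'$ of $\kappa$ and some $l'\ne l$.
Both gradings are at most as large on $M'$ as on $M$, and $M'$ contains a higher power of $w_l$. This contradiction proves the claim.

Now let $(i,j)$ and $(i',j')$ be any two pairs in $\Gamma_M$. We have
\[
D_{ij'}+D_{i'j}=D_{ij}+D_{i'j'}+\chi(i>j)+\chi(i'>j')-\chi(i>j')-\chi(i'>j)\le-1,
\]
because $i\le j'<i'\le j<i$ is impossible. So $(i,j')$ or $(i',j)$ lies in $\Gamma_M$. By the claim, the coefficient of $M$ in $\kappa_{ij}$ is the same for all
$(i,j)\in\Gamma_M$. Let $\kappa_*$ be the polynomial with these coefficients, taking zero when $\Gamma_M$ is empty. All monomials of $s(\kappa_*-\kappa_{ij})$ are
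$(i,j)$-admissible. Hence all monomials of $\psi-s\kappa_*$ are admissible for every pair.

\emph{Several blocks.} Some block $B=\{r+1,\dots,t\}\ne[n]$ is an interval. The ring $C_\cB$ is graded by the degrees in the individual blocks, and we may assume
that $\psi$ is homogeneous. Its component is $H_1\otimes H_2$, where $H_1$ involves the variables of $B$ and $H_2$ the other variables.
From now on all monomials have the multidegree of this component.

Let $\cC_1=\{r,\dots,t-1\}$ and $\cC_2=\{0,\dots,n-1\}\setminus\cC_1$. For $i\in\cC_\alpha$ the quantity $T_i=\gamma_{\le i}-\gamma_{\le r}$ depends only on the $\alpha$-th
factor of a monomial. It is constant for $i=\rho_\alpha$, where $\rho_1=r$, and $\rho_2=t$ if $t<n$, $\rho_2=0$ if $t=n$.
The conditions with $i,j\in\cC_\alpha$ are conditions of the kind considered in the lemma for the partition of the $\alpha$-th set of variables.
Let $H'_\alpha\subset H_\alpha$ consist of the elements that satisfy the hypothesis of the lemma for these pairs. Then $\psi\in H'_1\otimes H'_2$.

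For a monomial $M$ in the $\alpha$-th set of variables put
\[
X_0(M)=\min_{i\in\cC_\alpha}(-T_i-\theta_i),\qquad Y_0(M)=\min_{j\in\cC_\alpha}(T_j-\theta'_j).
\]
For $0\ne h\in H_\alpha$ let $X(h)$ be the largest $e$ such that, for each $i\in\cC_\alpha$, the element $h$ is a combination of monomials with $-T_i-\theta_i\ge e$.
Define $Y(h)$ in the same way, using $T_j-\theta'_j$. Thus $X$ and $Y$ are the level functions of two filtrations of $H_\alpha$, each an intersection of filtrations.

The tensor product of filtrations commutes with intersecting filtrations in one factor, and with restricting to a subspace of one factor.
To see this, choose an adapted basis in the other factor. The hypotheses for $(i,j)\in\cC_1\times\cC_2$ and for $(i,j)\in\cC_2\times\cC_1$ therefore say that $\psi$ has non-negative level
for both $X\otimes Y$ and $Y\otimes X$. Two filtrations of a finite-dimensional space have a common adapted basis. Choosing such bases in $H'_1$ and $H'_2$,
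we reduce to the case
\begin{equation}\label{eq:pure}
\psi=h_1\otimes h_2,\quad h_\alpha\in H'_\alpha,\quad X(h_1)+Y(h_2)\ge0,\quad Y(h_1)+X(h_2)\ge0 .
\end{equation}

The induction hypothesis gives the following statement.

\smallskip\noindent
$(*)$ \emph{Let $h\in H'_\alpha$, and let $X_*,Y_*$ be integers such that $X_*+Y_*$, $X(h)+Y_*$ and $X_*+Y(h)$ are non-negative. Then $h$ is a combination of monomials $M$
for which $X_0(M)+Y_0(M)$, $X_0(M)+Y_*$ and $X_*+Y_0(M)$ are non-negative.}

\smallskip\noindent
Indeed, with $\rho=\rho_\alpha$, replace $\theta_\rho$ by $\max(\theta_\rho,-T_\rho-X_*)$ and $\theta'_\rho$ by $\max(\theta'_\rho,T_\rho-Y_*)$.
Each new condition is an old one or follows from one of the three assumed inequalities. So the lemma applies to $h$, and its conclusion is $(*)$.

Adding the inequalities in \eqref{eq:pure}, we get $X(h_\alpha)+Y(h_\alpha)\ge0$ for some $\alpha$. The rest of the argument is symmetric, so let $\alpha=2$.
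Apply $(*)$ to $h_1$ with $(X_*,Y_*)=(X(h_2),Y(h_2))$. For each resulting monomial $M_1$, apply $(*)$ to $h_2$ with $(X_*,Y_*)=(X_0(M_1),Y_0(M_1))$.
This expresses $\psi$ through products $M_1M_2$ with $X_0(M_\alpha)+Y_0(M_\beta)\ge0$ for all $\alpha,\beta\in\{1,2\}$. Such products are admissible for all pairs.
\end{proof}

\subsection{The case $m=0$}
\begin{prop}\label{prop:base}
Theorem \ref{thm:positroid} holds when $m=0$.
\end{prop}
\begin{proof}
By Lemma \ref{lem:image}, the elements of $\tR_\bd(\Pi)$ lie in $\bC[Q_\cB][\veps^{\pm1}]$. The space $\tR_\bd(\Pi)$ is stable under the diagonal torus and under rescaling of $\veps$.
So it suffices to consider a non-zero element
\[
f=\veps^d\,x^{\mu^+}q^{\mu^-}\psi(w),\qquad w_l=x_lq_l .
\]
Here $\mu^\pm$ are the positive and negative parts of a vector $\mu\in\bZ^n$, and $\psi\in C_\cB$ is homogeneous. Since $f\neq0$, we have $\mu_l\le0$ for the loops and $\mu_l\ge0$ for the coloops.

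Fix $0\le i,j<n$ and put $d_l=\chi(l>i)+\chi(l\le j)$. In each block $B$ choose an index $l_B$ with the least $d_l$, and write $\psi$ as a polynomial in the variables other than the $w_{l_B}$.
Take $y_l\in\bC^*$ for all $l$, and $z_l\in\bC$ for $l$ different from the $l_B$. Define $z_{l_B}\in\bO$ by $\sum_{l\in B}\veps^{d_l}z_l=0$. Set
\[
(x_l,q_l)=\begin{cases}
(\veps^{\chi(l>i)}y_l,\ \veps^{\chi(l\le j)}z_l/y_l), &\text{if $\mu_l\ge0$ and $l$ is not a loop},\\
(\veps^{\chi(l>i)}z_l/y_l,\ \veps^{\chi(l\le j)}y_l), &\text{otherwise}.
\end{cases}
\]
These formulas define a dominant map to $Q_\cB$ over $\bK$. Hence, for generic complex values of the parameters, the point $(x,q)$ lies in the domain of the section from Lemma \ref{lem:image}
and lifts to a $\bK$-point of $\widehat\cE_\Pi$.

At this point the first family in \eqref{eq:families} has positive valuation when $b\ge i$, and the third has positive valuation when $b\le j$. All these valuations are non-negative integers, so
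$\Phi_\bd\ge\sum_{b\ge i}a_b+\sum_{b\le j}c_b$. For generic parameters, $\nu(f)$ is the least valuation of the monomials $\veps^dx^\alpha q^\beta$ in our expression for $f$.
Therefore each of these monomials satisfies
\begin{equation}\label{eq:hall}
d\ \ge\ \Bigl(\sum_{b\ge i}a_b-\sum_{l>i}\alpha_l\Bigr)+\Bigl(\sum_{b\le j}c_b-\sum_{l\le j}\beta_l\Bigr).
\end{equation}
Here $\alpha=\mu^++\gamma$ and $\beta=\mu^-+\gamma$ with $|\gamma|$ fixed. So \eqref{eq:hall} has the form $\gamma_{\le j}-\gamma_{\le i}\ge\theta_i+\theta'_j$.
By Lemma \ref{lem:distr}, $f$ is a combination of monomials that satisfy \eqref{eq:hall} for all $i$ and $j$.

Take such a monomial. We distribute its factors $x_l$ among the vertices, giving $a_b$ of them to the vertex $b$. A factor costs nothing if $l>b$ and costs one power of $\veps$ otherwise.
By the deficiency form of Hall's marriage theorem, the least total cost is the maximum over $i$ of the first bracket in \eqref{eq:hall}.
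Likewise, the least cost of distributing the factors $q_l$ is the maximum over $j$ of the second bracket. The total is at most $d$, so the monomial lies in $R_\bd(\Pi)$.
\end{proof}

\section{Three fundamental weights}\label{sec:three}
\subsection{Charts}
Let $U_J\subset\Gr(k,n)$ be the chart $p_J\ne0$. Its points are the matrices $Z=(z_{ij})_{i\notin J,\,j\in J}$. Such a matrix stands for the subspace
$u_Z\,\mathrm{span}(e_j)_{j\in J}$, where $u_Z=1+\sum z_{ij}E_{i,j}$. Let $Z^b(t)$ be obtained from $Z$ by multiplying by $t$ the entries with $i>_bj$.
Let $Z_b(t)$ be obtained by multiplying by $t$ the entries with $i<_bj$. Up to the diagonal torus, these scalings correspond to loop rotation under the isomorphisms of \cite{Sn10}.

\begin{lem}\label{lem:chart}
\begin{enumerate}
\item For $t\ne0$, the points $Z^b(t)$ and $Z_b(t)$ lie in the positroid stratum of $Z$.
\item One has $I_b(Z^b(0))=I_b(Z)$.
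\item If $\Pi\cap\Omega_{b,I}$ is non-empty, then its closure is a positroid variety.
\end{enumerate}
\end{lem}
\begin{proof}
The rank of the projection to a set $T$ of coordinates is $|T\cap J|$ plus the rank of the submatrix $(z_{ij})$ with $i\in T\setminus J$ and $j\in J\setminus T$.
If $T$ is an interval for $<_b$, both scalings multiply the columns of this submatrix by scalars. If the complement of $T$ is an interval, they multiply its rows by scalars. This proves (1).
If $T$ is an initial segment for $<_b$, the submatrix is the same for $Z^b(0)$ and for $Z$. This proves (2).

In the chart $U_I$ the cell $\Omega_{b,I}$ is given by $z_{ij}=0$ for $i<_bj$. By (1), the map $Z\mapsto Z_b(0)$ is a retraction of $\Pi\cap U_I$ onto $\Pi\cap\Omega_{b,I}$.
So the latter set is irreducible. By (P1) it is a union of positroid strata, and (3) follows.
\end{proof}

Fix $b$ with $m_b>0$, and let $\bd'$ be obtained from $\bd$ by decreasing $m_b$ by one.

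\begin{lem}\label{lem:div}
Suppose that $\Pi\cap\Omega_{b,I}$ is dense in $\Pi$. If $f\in H_{a,m-1,c}(\Pi)[\veps^{\pm1}]$ and $P_{b,I}f\in\tR_\bd(\Pi)$, then $f\in\tR_{\bd'}(\Pi)$.
\end{lem}
\begin{proof}
Let $y=(x,\xi,q)$ be a $\bK$-point of $\widehat\cE_\Pi$ with $x,q\ne0$, lying over $F\in\Pi(\bK)$. Let $J$ be the lexicographically last set, for the usual order, whose Pl\"ucker coordinate is non-zero on the reduction of $F$ modulo $\veps$.
In the chart $U_J$ the entries of $F$ lie in $\bO$, and those with $i>j$ lie in $\veps\bO$. So $F=Z_*^0(\veps)$ for a matrix $Z_*$ over $\bO$.
By Lemma \ref{lem:chart}(1), $Z_*$ is an $\bO$-point of the irreducible affine variety $N=\Pi\cap U_J$. We may rescale $\xi$ so that $p_J(\xi)=1$.

Put $y_0=u_{Z_*^0(\veps)}^{-1}y$. For a $\bC$-point or an $\bO$-point $Z$ of $N$ put $y_Z=u_{Z^0(\veps)}y_0$. This is a $\bK$-point of $\widehat\cE_\Pi$, and $y_{Z_*}=y$.
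Since $u_{Z^0(\veps)}\in\bI$, we have
\[
\Phi_{\bd'}(y_Z)=\Phi_{\bd'}(y),\qquad \Phi_\bd(y_Z)=\Phi_{\bd'}(y)+h_b(J).
\]
The identity $\chi(i\le b)+\chi(i>j)-\chi(j\le b)=\chi(i>_bj)$ gives
\[
P_{b,I}(y_Z)=\veps^{h_b(J)}p_I(Z^b(\veps)).
\]
Let $Z$ be a complex point of the dense subset $N\cap\Omega_{b,I}$. By Lemma \ref{lem:chart}(2), $p_I(Z^b(\veps))$ is a unit in $\bO$.
The assumption on $P_{b,I}f$ then gives $\nu(f(y_Z))\ge\Phi_{\bd'}(y)$.

The function $Z\mapsto f(y_Z)$ is an element of $\bC[N]\otimes\bK$. Its coefficients at the powers of $\veps$ below $\Phi_{\bd'}(y)$ vanish on a dense subset of $N$, so they are zero.
Evaluating at $Z_*$, we obtain $\nu(f(y))\ge\Phi_{\bd'}(y)$.
\end{proof}

\subsection{The induction}
\begin{proof}[Proof of Theorem \ref{thm:positroid}]
We use induction on $m$, for all $\Pi$ at once. The case $m=0$ is Proposition \ref{prop:base}. Let $m_b>0$ and $f\in\tR_\bd(\Pi)$.
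List the $k$-subsets $I_1,I_2,\dots$ in the lexicographic order defined by $<_b$. The sets $X_s=\bigcup_{r\ge s}(\Pi\cap\Omega_{b,I_r})$ are closed,
$X_1=\Pi$, and $X_s$ is empty for large $s$. Moreover, $X_{s+1}$ is the zero set of $p_{I_s}$ on $X_s$.
It is enough to show the following: if $f$ vanishes over $X_{s+1}$, then after subtracting an element of $R_\bd(\Pi)$ it vanishes over $X_s$.

We may assume that $\Pi\cap\Omega_{b,I_s}$ is non-empty. Its closure $\Pi'$ is a positroid variety by Lemma \ref{lem:chart}(3).
The restriction of $f$ to $\Pi'$ is a section of a vector bundle, with coefficients in $\bC[\veps^{\pm1}]$, that vanishes on the zero set of $p_{I_s}$.
By (P2) it equals $P_{b,I_s}f'$ with $f'\in H_{a,m-1,c}(\Pi')[\veps^{\pm1}]$.
By Lemma \ref{lem:div} and the induction hypothesis, $f'\in R_{\bd'}(\Pi')$. So $f'$ is the restriction of some $f''\in R_{\bd'}(\Pi)$.
Now $f-P_{b,I_s}f''$ vanishes over $\Pi'\cup X_{s+1}=X_s$.
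\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Write $\la^{(b)}=a_b\om_1+m_b\om_k+c_b\om_{n-1}$, with $a_b=0$ if $k=1$ and $c_b=0$ if $k=n-1$. Take $\Pi=\Gr(k,n)$. Send $g\in GL_n$ to the triple with
\[
x_l=p_{\{l\}}(g),\qquad \xi=(p_I(g))_{|I|=k},\qquad q_l=(-1)^lp_{[n]\setminus\{l\}}(g).
\]
Over $\bC$ and over $\bK$, every point of $\widehat\cE_\Pi$ with $x,q\ne0$ arises in this way. (We ignore $x$ if $k=1$ and $q$ if $k=n-1$.) Hence $A_\la$ embeds into $H_{a,m,c}(\Pi)$.
We have $h_b([n]\setminus\{l\})=b-1+\chi(l>b)$. So, after multiplication by one fixed power of $\veps$, the embedding identifies $R_\barla$ with $R_\bd(\Pi)$ and maps $\tR_\barla$ into $\tR_\bd(\Pi)$.
Theorem \ref{thm:positroid} gives $R_\barla=\tR_\barla$, and Proposition \ref{prop:crit} completes the proof.
\end{proof}

\section{Counterexamples}\label{sec:examples}
By Proposition \ref{prop:crit}, a collection $\barla$ is not coherent if some $f\in\tR_\barla$ violates \eqref{eq:ineq} at a point of $GL_n(\bK')$.
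In this section we prove Theorem \ref{thm:B} by finding such points.

\subsection{Rank four case}\label{subsec:five}
Let $n=5$, and let $g_0$ be the matrix with columns
\begin{gather*}
u_1=e_1+\pi e_2+\pi e_3+\pi^2e_4,\qquad u_2=e_3+\pi e_4,\\
u_3=e_2+e_4+\pi e_5,\qquad u_4=e_4,\qquad u_5=e_5 .
\end{gather*}
Its determinant is $-1$. Its minors $p_I$ are the coefficients of $u_1$ and of
\begin{align*}
u_1\wedge u_2&=e_{13}+\pi e_{14}+\pi e_{23}+\pi^2e_{24},\\
u_1\wedge u_2\wedge u_3&=-e_{123}+e_{134}+\pi(e_{135}+e_{234}-e_{124})+\pi^2(e_{145}+e_{235})+\pi^3e_{245},\\
u_1\wedge\dots\wedge u_4&=-e_{1234}-\pi e_{1345}-\pi^2e_{2345}.
\end{align*}
Hence the numbers $\phi_{b,k}(g_0)$ are as follows:
\begin{equation}\label{eq:table}
\begin{array}{c|cccccc}
 & b=0&1&2&3&4&5\\ \hline
k=1&0&1/2&1/2&1&1&1\\
k=2&0&1/2&1&3/2&2&2\\
k=3&0&1/2&1&2&5/2&3\\
k=4&0&1&3/2&5/2&7/2&4
\end{array}
\end{equation}

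\begin{prop}\label{prop:five}
Let $\barla$ be the collection \eqref{eq:example}. Then $r\barla$ is not coherent for any $r\ge1$.
\end{prop}
\begin{proof}
Here $\Phi=\phi_{1,1}+\phi_{3,1}+\phi_{2,2}+\phi_{4,2}+\phi_{0,3}+\phi_{3,3}+\phi_{1,4}+\phi_{4,4}$. Consider
\[
f=\veps^8\,p_1\,p_3\;p_{13}\,p_{14}\;p_{135}\,p_{234}\;p_{1234}\,p_{1345}.
\]
We have $\Phi(g_0)=11$ and $\nu(f(g_0))=21/2$. It remains to show that $f\in\tR_\barla$, since then $f^r\in\tR_{r\barla}\setminus R_{r\barla}$.

Let $\sigma\in W$ and $J_k=\sigma[k]$. By \eqref{eq:cut} with the cuts $0$ and $2$, we have $\nu_\sigma(p_{13})\ge\chi(J_2=\{1,2\})$.
For $p_1,p_3,p_{14},p_{135},p_{234},p_{1234},p_{1345}$ we use the cuts $4,2,3,4,1,0,2$, respectively. Summing up, we get
$\nu_\sigma(f)-\Phi(\sigma)\ge N-3$, where
\[
N=|J_1\cap\{2,4\}|+|J_2\cap\{3,5\}|+|J_3\cap\{1,4\}|+|J_4\cap\{2,5\}|+\chi(J_2=\{1,2\}).
\]
We check that $N\ge3$. The fourth term is at least $1$. If the third term is zero, then $J_3=\{2,3,5\}$; so the fourth term is $2$ and the second is positive.
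If the third term is positive and $N\le2$, then the third term is $1$, while the first, second and fifth terms vanish.
Thus $J_2\subset\{1,2,4\}$, and $J_2$ is neither $\{1,2\}$ nor $\{1,4\}$. So $J_2=\{2,4\}$, and the first term is $1$, a contradiction.
By \eqref{eq:tR}, $f\in\tR_\barla$.
\end{proof}

\begin{rem}
Let $Y\subset\mathbb P(\mathbb V)$ be the reduced union of the closures of the Iwahori orbits of the lines $\bC v_{\sigma\barla}$. Its Hilbert function is $r\mapsto\dim V'_{r\barla}$.
For the collection \eqref{eq:example} this is smaller than $\dim V_{r\la}$ for every $r\ge1$. Hence this union of Kostant--Kumar Schubert varieties is not a flat limit of the embedded flag variety.
\end{rem}

\subsection{Averaging}
The next lemma produces counterexamples without computing the weights $\la^{(b)}$.

\begin{lem}\label{lem:average}
Suppose that all collections supported on $S$ are coherent. Let $g\in GL_n(\bC[[\pi]])$. Let $f_i\in A_{\mu_i}$, $1\le i\le r$, where the weights $\mu_i$ involve only the $\om_k$ with $k\in S$, and $f_i(g)\ne0$.
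Then there is a random permutation $\sigma\in W$ such that
\[
\bE\,h_b(\sigma[k])=\phi_{b,k}(g)\quad(k\in S,\ 0\le b\le n),\qquad \bE\,\nu_\sigma(f_i)\le\nu(f_i(g))\quad(1\le i\le r).
\]
\end{lem}
\begin{proof}
Note that $\phi_{0,k}=0$ and $\phi_{n,k}=k$, both at $g$ and on $W$. Suppose that no such distribution exists.
By the separation theorem for rational polyhedra, there are even integers $\Lambda_{b,k}$ ($0\le b<n$, $k\in S$) and $N_i\ge0$ such that
\[
\sum_{b,k}\Lambda_{b,k}\bigl(\phi_{b,k}(\sigma)-\phi_{b,k}(g)\bigr)+\sum_iN_i\bigl(\nu_\sigma(f_i)-\nu(f_i(g))\bigr)\ge1
\]
for all $\sigma\in W$. For each $(b,k)$ let $P^*_{b,k}$ be one of the functions $P_{b,I}$, $|I|=k$, with valuation $\phi_{b,k}(g)$ at $g$. Then $\nu_\sigma(P^*_{b,k})\ge\phi_{b,k}(\sigma)$. Put
\[
f=\prod_if_i^{N_i}\prod_{\Lambda_{b,k}>0}(P^*_{b,k})^{\Lambda_{b,k}}\prod_{\Lambda_{b,k}<0}(P^*_{0,k})^{-\Lambda_{b,k}} .
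\]
Define $\barla$ by placing $-\Lambda_{b,k}\om_k$ at the vertex $b$ for every negative $\Lambda_{b,k}$, and placing the rest of the degree of $f$ at the vertex $0$.
Then $d=\nu(f(g))-\Phi(g)$ is an integer, and $\nu_\sigma(f)-\Phi(\sigma)\ge d+1$ for all $\sigma$.
So $\veps^{-d-1}f$ lies in $\tR_\barla$ and violates \eqref{eq:ineq} at $g$. This contradicts the coherence of $\barla$.
\end{proof}

Every flag over $\bK'$ is spanned by the initial columns of a matrix $g\in GL_n(\bC[[\pi]])$, so below we only specify flags.
The first condition of the lemma determines the probabilities $\Pr(c\in\sigma[k])=\phi_{c,k}(g)-\phi_{c-1,k}(g)$.

\subsection{Four fundamental weights}
\begin{proof}[Proof of Theorem \ref{thm:B}(1)]
We may assume $S=\{k_1<k_2<k_3<k_4\}$. Choose nested sets $D_1\subset\dots\subset D_4\subset\{6,\dots,n\}$ with $|D_i|=k_i-i$.
Take the flag whose member of dimension $k_i$ is spanned by the vectors $u_1,\dots,u_i$ of Section \ref{subsec:five} and by the $e_l$ with $l\in D_i$.
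Suppose that all collections supported on $S$ are coherent. Apply Lemma \ref{lem:average} to this flag and to $f_1=p_{\{1,3\}\cup D_2}$, which has valuation zero at $g$.

Almost surely $\sigma[k_i]=\tau[i]\cup D_i$ for a random permutation $\tau\in S_5$. Taking differences in \eqref{eq:table}, we find that $\tau(i)$ equals $i$ or $i+2$ modulo $5$, each with probability $1/2$.
The map $i\mapsto i+2$ is a $5$-cycle, so it and the identity are the only permutations with $\tau(i)\in\{i,i+2\}$ for all $i$. Hence $\tau$ is the identity with probability $1/2$.
In that event the cut $2$ gives $\nu_\sigma(f_1)\ge1$, and $\nu_\sigma(f_1)\ge0$ always. Thus $\bE\,\nu_\sigma(f_1)\ge1/2>0$, a contradiction.
\end{proof}

\subsection{Two fundamental weights}
\begin{proof}[Proof of Theorem \ref{thm:B}(2)]
We may assume $S=\{j,k\}$. Split $\{10,\dots,n\}$ into sets $D,D_0,D'$ of sizes $j-3$, $k-j-3$, $n-k-3$. Consider the vectors
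\[
y_1=e_1+\pi e_3,\qquad y_2=e_4+\pi e_6,\qquad y_3=e_7+\pi e_9
\]
and the covectors, supported on $[9]$,
\[
\begin{pmatrix}\eta_1\\ \eta_2\\ \eta_3\end{pmatrix}=
\begin{pmatrix}
-\pi^2&0&\pi&-\pi&1&1&0&0&0\\
0&0&0&-\pi^2&0&\pi&-\pi&1&1\\
-\pi^2&\pi&\pi&0&0&0&-\pi&0&1
\end{pmatrix}.
\]
All pairings $\eta_a(y_{a'})$ vanish. Let $F_j$ be spanned by $y_1,y_2,y_3$ and the $e_l$ with $l\in D$. Let $F_k\supset F_j$ be the common kernel of $\eta_1,\eta_2,\eta_3$ and of the coordinates in $D'$.
Let $g\in GL_n(\bC[[\pi]])$ represent this flag. For a three-element set $I\subset[9]\cup D_0$ put
\[
\tilde p_I=p_{I\cup D},\qquad \tilde q_I=p_{[n]\setminus(I\cup D')} .
\]
Up to units, their values at $g$ are the $3\times3$ minors of $(y_a)$ and of $(\eta_a)$. All other Pl\"ucker coordinates of $F_j$ and $F_k$ vanish.
For $\sigma\in W$ put $J=\sigma[j]$ and $L=[n]\setminus\sigma[k]$. For $c\le9$ the bound \eqref{eq:cut} reads
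\begin{equation}\label{eq:cut2}
\nu_\sigma(\tilde p_I)\ge h_c(J)-h_c(I),\qquad \nu_\sigma(\tilde q_I)\ge h_c(I)-h_c(L).
\end{equation}

For two-element sets $\alpha,\beta\subset[9]$ there is a Pl\"ucker relation $\sum_l\pm\tilde p_{\alpha l}\,\tilde q_{\beta l}=0$, where $l$ runs over $([9]\cup D_0)\setminus(\alpha\cup\beta)$.
Let $f_1,f_2,f_3$ be the partial sums of this relation over $l\in T$, for
\[
(\alpha,\beta,T)=(17,\,28,\,\{3,4\}),\quad(14,\,25,\,\{3,6,7\}),\quad(47,\,58,\,\{2,3,6\}).
\]
At $g$ each of these sums has one non-zero term, namely $\tilde p_{147}\tilde q_{248}$, $\tilde p_{147}\tilde q_{257}$ and $\tilde p_{347}\tilde q_{358}$.
Computing the minors, we get $\nu(f_a(g))=1$ for $a=1,2,3$. Also $\nu(\tilde p_{147}(g))=0$ and $\nu(\tilde q_{258}(g))=1/2$.

Suppose that all collections supported on $S$ are coherent. Apply Lemma \ref{lem:average} to the five functions $\tilde p_{147}$, $\tilde q_{258}$, $f_1,f_2,f_3$. We claim that
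\begin{align*}
\bE\,h_b(J)&=\tfrac12h_b(\{1,3,4,6,7,9\})+h_b(D),\\
\bE\,h_b(L)&=\tfrac12h_b(\{2,3,5,6,8,9\})+h_b(D').
\end{align*}
The first formula holds because the $y_a$ have disjoint supports. For the second, $\bE\,h_b(L)-h_b(D')$ is the maximum over $I$ of $h_b(I)-\nu(\tilde q_I(g))$.
For the single rows $\eta_1,\eta_2,\eta_3$ the analogous maxima are $\frac12h_b(\{3,5\})$, $\frac12h_b(\{6,8\})$ and $\frac12h_b(\{2,9\})$. Their sum is an upper bound.
For each $b$ this bound is attained at one of the sets $I=589,\,258,\,238,\,256$, where the minors are $\pm1,\pm\pi,\pm\pi^2,\pm\pi^2$.

All statements below hold almost surely. By the two formulas, $J\cap[9]$ is a three-element subset of $\{1,3,4,6,7,9\}$ and $L\cap[9]$ is a three-element subset of $\{2,3,5,6,8,9\}$.
Since $J$ and $L$ are disjoint, each of $3,6,9$ lies in exactly one of them.

By \eqref{eq:cut2}, $\nu_\sigma(\tilde p_{147})$ is at least each of $0$, $h_3(J)-1$, $h_6(J)-2$. These three quantities have mean zero, and $\bE\,\nu_\sigma(\tilde p_{147})\le0$. So they coincide.
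In the same way, using $\tilde q_{258}$, the quantities $1-h_2(L)$, $2-h_5(L)$, $3-h_8(L)$ have mean $1/2$ and coincide.
Thus $J$ meets each of $\{1,3\},\{4,6\},\{7,9\}$ once, and $L$ meets each of $\{3,5\},\{6,8\},\{9,2\}$ once.
Put $s_a=\chi(3a-2\in J)=\chi(3a\in L)$ for $a=1,2,3$. Then $\bE s_a=1/2$, and
\begin{gather*}
h_1(J)=s_1,\quad h_3(J)=1,\quad h_4(J)=1+s_2,\quad h_7(J)=2+s_3,\quad h_1(L)=0,\\
h_2(L)=1-s_3,\quad h_4(L)=1-s_3+s_1,\quad h_7(L)=2-s_3+s_2,\quad h_8(L)=3-s_3 .
\end{gather*}

By the Pl\"ucker relation, each $f_a$ is also minus the sum of the terms with $l\notin T$. We bound both expressions term by term, using \eqref{eq:cut2}.
In the table, a pair $(c,c')$ gives the cuts applied to $\tilde p_{\alpha l}$ and to $\tilde q_{\beta l}$.
\[
\begin{array}{c|cc|cc}
 &\text{cuts, }l\in T&\text{bound}&\text{cuts, }l\notin T&\text{bound}\\ \hline
f_1&(0,4)&s_3+1-s_1&(4,2)&s_3+s_2\\
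f_2&(0,7)&s_3+1-s_2&(7,2)&2s_3\\
f_3&(1,8)&s_3+s_1&(0,1)\text{ if }l=1;\ (3,0)\text{ if }l\ge9&1
\end{array}
\]
With indices modulo $3$, this gives $\nu_\sigma(f_a)\ge s_3+\max(1-s_a,s_{a+1})$ for each $a$.
The maximum vanishes only if $(s_a,s_{a+1})=(1,0)$, which happens for at most one $a$. Hence $\sum_a\nu_\sigma(f_a)\ge3s_3+2$.
The mean of the right-hand side is $7/2$, while Lemma \ref{lem:average} bounds the mean of the left-hand side by $3$. This contradiction completes the proof.
\end{proof}

\end{document}
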